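\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Unimodality of BPS Invariants]
{Unimodality of the BPS Invariants of Plane Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every reduced plane curve singularity, we prove that the BPS invariants
$n_0,\dots,n_\delta$ form a unimodal sequence, and we locate the peak.
This establishes the unimodality predicted by the log-concavity conjecture of Su, Xie and Yu.
We also prove that $n_h^2>n_{h-1}n_{h+1}$ for every singularity once $h$ exceeds
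an absolute constant times $\delta^{2/3}(\log\delta)^2$,
and that the exponent $2/3$ is the best possible.
\end{abstract}

\maketitle

\section{Introduction}

A singular curve in a Calabi-Yau $3$-fold contributes to the Gopakumar-Vafa invariants
in every genus between its geometric genus and its arithmetic genus.
For planar singularities these contributions are determined locally.
Let $(C,0)$ be a reduced germ of a plane curve, with multiplicity $m$, delta invariant $\delta$
and $b$ branches, and let $C_0^{[n]}$ be its punctual Hilbert scheme of length $n$.
By Pandharipande-Thomas \cite[Appendix B]{PT} and Shende \cite{She},
there are unique integers $n_h$ such that
\begin{equation}\label{eqn:Def}
Z(q):=\sum_{n\geq0}\chi(C_0^{[n]})q^n=\sum_{h=0}^{\delta}n_h\,q^{\delta-h}(1-q)^{2h-b}.
\end{equation}
They are called the BPS invariants of the singularity. With this indexing $n_\delta=1$.
For example, $y^3=x^4$ gives the sequence $5,10,6,1$.

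Oblomkov and Shende \cite{OS} conjectured that $Z(q)$ can be read from the HOMFLY polynomial
of the link of the singularity, and Maulik \cite{Mau} proved this.
It follows that the $n_h$ are also the coefficients of a ruling polynomial \cite{Rut}.
Recently Su, Xie and Yu \cite[Conjecture 1.1]{SXY} conjectured that $n_0,\dots,n_\delta$
is always log-concave with no internal zeros, and hence unimodal.
They proved this for the ADE singularities and the irreducible weighted homogeneous singularities.
We know of no earlier unimodality or log-concavity theorem for arbitrary singularities.

In this work we prove unimodality for all singularities (Theorem \ref{thm:Unimodal}).
The maximum is attained within distance $2$ of
\[
h^*=\frac{\delta+b/\phi}{\sqrt5},\qquad \phi=\frac{1+\sqrt5}{2}.
\]
We then determine, up to a logarithmic factor, the range in which log-concavity holds universally.
There is an absolute constant $C_*$ such that every singularity satisfies
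\[
n_h^2>n_{h-1}n_{h+1}\qquad\text{for}\quad C_*\,\delta^{2/3}(\log\delta)^2\le h<\delta
\]
(Theorem \ref{thm:LC}). Thus the conjectured inequalities hold for all but a vanishing
proportion of the indices. The restriction on $h$ cannot be dropped:
the inequality can fail at an index $h\geq\frac15\delta^{2/3}\log\delta$ (Theorem \ref{thm:Sharp}).
The examples for this have many branches,
and we do not decide whether irreducible singularities are log-concave for small $h$.

Our method has three steps:
\begin{enumerate}
\item[Step 1.] Write $Z(q)$ as a sum over the partitions of $m$,
with bounds on the terms that depend on nothing but $m$.
\item[Step 2.] By Lagrange inversion, write $n_h$ as one coefficient of a fixed series
divided by a power of $1-q$. An explicit estimate then gives unimodality.
\item[Step 3.] Control $Z(q)$ near $q=1$ by a Markov chain,
and evaluate the same coefficient as a contour integral.
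\end{enumerate}
The description of Hecke algebra generators as Markov matrices,
and the use of characters to show that full twists mix, are due to Diaconis and Ram \cite{DR}.
We group partitions by their first row as in Diaconis-Shahshahani \cite{DS}.

In Section 2 we carry out Step 1 and derive the coefficient formula.
Section 3 contains the proof of unimodality, and Section 4 that of log-concavity.
In Section 5 we show that the exponent $2/3$ is optimal.

\section{BPS Invariants as Traces on the Hecke Algebra}

In this section we express $Z(q)$ both as a return probability and as a sum of characters.

\subsection{A coefficient formula}

Put $u=q/(1-q)^2$. Then (\ref{eqn:Def}) reads $(1-q)^{b-2\delta}Z=\sum_h n_hu^{\delta-h}$.
Since $du/u=\frac{1+q}{1-q}\,dq/q$, taking a residue at $0$ gives
\begin{equation}\label{eqn:Coef}
n_h=[q^{\delta-h}]\,\frac{(1+q)Z(q)}{(1-q)^{2h+1-b}}.
\end{equation}
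We will often use the classical inequalities $b\le m$ and $m(m-1)\le2\delta$.

\subsection{Positive braids as Markov chains}

Let $q$ be an indeterminate, or a complex number with $0<|q|<1$.
The Hecke algebra $H_d$ is generated by $S_1,\dots,S_{d-1}$, subject to the braid relations and
\begin{equation}\label{eqn:Quad}
S_i^2=(1-q)S_i+q .
\end{equation}
Write $S_\beta$ for the image of a braid $\beta$ under $\sigma_i\mapsto S_i$.
For a permutation $w$ of length $|w|$, let $T_w$ be the product of the $S_i^{-1}$ along a reduced word.
The $T_w$ form a basis, and
\begin{equation}\label{eqn:Chain}
T_wS_i=\begin{cases}(1-q)T_w+qT_{ws_i},&|ws_i|>|w|,\\ T_{ws_i},&|ws_i|<|w|.\end{cases}
\end{equation}
For $X\in H_d$ let $X(v,w)$ be the coefficient of $T_w$ in $T_vX$.
The functional $\tau(X)=X(\id,\id)$ is the standard symmetrizing trace \cite[\S8.1]{GP}, and
\begin{equation}\label{eqn:Entry}
X(v,w)=q^{|w|}\,\tau(T_vXT_{w^{-1}}).
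\end{equation}

The rows of the matrix of $S_\beta$ sum to $1$.
For $0<q<1$, a positive braid word defines by (\ref{eqn:Chain}) a Markov chain on permutations,
which we start at $\id$, and $\tau(S_\beta)$ is the probability of ending at $\id$.
Call a step of weight $1-q$ a \emph{pause}.
If the word has length $\ell$, and $R_c$ trajectories end at $\id$ with exactly $c$ pauses, then
\begin{equation}\label{eqn:Paths}
\tau(S_\beta)=\sum_cR_c\,q^{(\ell-c)/2}(1-q)^c .
\end{equation}
In particular the numbers $R_c$ depend only on the conjugacy class of $\beta$.

By the theorem of Geck and Pfeiffer on cyclic shifts \cite[Theorem 3.2.9]{GP},
braid relations and cyclic permutations transform any positive word
either into a word with distinct letters, or into a word $\gamma\sigma_i^2$ with $\gamma$ positive.
This allows induction on the length.

\begin{lemma}\label{lem:Skein}
For a positive braid $\beta$ of length $\ell$ on $d$ strands, one has
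$\tau(S_\beta)\geq(1-q)^d$ for $0<q<1$, and
\begin{equation}\label{eqn:Rineq}
(\ell-c)R_c\le2(c+2)R_{c+2}\qquad\text{for all integers } c.
\end{equation}
\end{lemma}

\begin{proof}
If the letters are distinct, then $\tau(S_\beta)=(1-q)^\ell$ with $\ell<d$, and both claims hold.
Let $\beta=\gamma\sigma_i^2$. By (\ref{eqn:Quad}), $\tau(S_\beta)$ is a convex combination of
$\tau(S_{\gamma\sigma_i})$ and $\tau(S_\gamma)$, which gives the first claim.
Let $R'_c$ and $R''_c$ be the numbers attached to $\gamma\sigma_i$ and $\gamma$.
Then $R_c=R'_{c-1}+R''_c$. Appending a pause to a trajectory shows that $R''_c\le R'_{c+1}$. Hence
\begin{align*}
(\ell-c)R_c&=(\ell-c)R'_{c-1}+(\ell-2-c)R''_c+2R''_c\\
&\le2(c+1)R'_{c+1}+2(c+2)R''_{c+2}+2R'_{c+1}=2(c+2)R_{c+2}.\qedhere
\end{align*}
\end{proof}

\subsection{Sums over partitions}

Put $(q)_d=\prod_{i=1}^d(1-q^i)$. For a partition $\lambda$ of $d$, set $n(\lambda)=\sum(i-1)\lambda_i$ and
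\[
f_\lambda(q)=(q)_d\,s_\lambda(1,q,q^2,\dots)
=\frac{(q)_d\,q^{n(\lambda)}}{\prod_{\square\in\lambda}(1-q^{{\rm hook}(\square)})},\qquad
g(\lambda)=\binom d2-\sum_i\binom{\lambda_i}2+n(\lambda).
\]
The polynomial $f_\lambda(q)$ has nonnegative coefficients, symmetric about the degree $g(\lambda)/2$.
Its value $f_\lambda=f_\lambda(1)$ is the dimension of the irreducible representation of $H_d$ labelled by $\lambda$.
Let $\chi_\lambda$ be the character, with the convention that every $S_i$ acts by $1$ for $\lambda=(d)$.
We need two standard facts \cite{Jon,GP}.
The full twist $\Delta^2$ acts on the representation $\lambda$ by the scalar $q^{g(\lambda)}$, and
\begin{equation}\label{eqn:Weights}
\tau=\frac{(1-q)^d}{(q)_d}\sum_{\lambda}f_\lambda(q)\chi_\lambda .
\end{equation}

Suppose that $\lambda_1=d-j$.
Since $n(\lambda)\geq j$ and $\sum\binom{\lambda_i}2\le d(\lambda_1-1)/2$, we have the first of the inequalities
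\begin{equation}\label{eqn:g}
g(\lambda)\geq j(d/2+1),\qquad g(\lambda)\geq j(d-j).
\end{equation}
The second follows by counting pairs of boxes in different rows.
Let $\bar\lambda$ be $\lambda$ without its first row, and let $0<\rho<1$.
Counting standard tableaux gives $f_\lambda\le\binom{d-1}jf_{\bar\lambda}$.
The hooks in the first row are at least $1,\dots,d-j$, so
$f_\lambda(\rho)\le\rho^js_{\bar\lambda}(1,\rho,\rho^2,\dots)$.
From $\sum_{|\eta|=j}f_\eta s_\eta=p_1^j$ we get
\begin{equation}\label{eqn:Row}
\sum_{\lambda_1=d-j}f_\lambda f_\lambda(\rho)\le\binom{d-1}j\Big(\frac\rho{1-\rho}\Big)^j .
\end{equation}
Therefore, for $l\geq1$,
\begin{equation}\label{eqn:Tail}
\sum_{\lambda\neq(d)}f_\lambda f_\lambda(\rho)\rho^{lg(\lambda)}
\le\exp\Big(\frac{d\,\rho^{ld/2}}{1-\rho}\Big)-1 .
\end{equation}

\subsection{Braids of Puiseux series}

Let $y=(y_1,\dots,y_d)$ be distinct convergent Puiseux series in $x$ with nonnegative exponents.
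Let $c_{ij}x^{o_{ij}}$ be the leading term of $y_i-y_j$, and put $o_{ii}=\infty$.
We call $y$ a \emph{family} if all the numbers $c_{ij}$ and $c_{ij}\exp(2\pi\sqrt{-1}\,o_{ij})$, $i\ne j$,
have nonzero real part. Invariance under monodromy is not required.
When $|x|$ is small and $\arg x$ runs from $0$ to $2\pi$, the points $y_i(x)$,
ordered at both ends by their real parts, trace a braid $\beta(y)$.

A \emph{cluster} is a set of the form $\{j:o_{ij}\geq t\}$.
By the ultrametric inequality, two clusters are nested or disjoint.
We use the following form of the cabling description of algebraic links (cf.\ \cite{EN}).

\begin{lemma}\label{lem:Cable}
{\rm(a)} Suppose that $\{1,\dots,d\}$ is partitioned into clusters $B$.
Then $\beta(y)=\big(\prod_B\beta_B\big)\beta_0$,
where the $\beta_B$ are the braids of the subfamilies, placed on disjoint intervals of strands.
The braid $\beta_0$ is positive, of length at most $\sum\lceil2o_{ij}\rceil$,
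summed over the pairs $i<j$ in different parts. In particular $\beta(y)$ is positive.

{\rm(b)} If $l\geq0$ is an integer and all $o_{ij}\geq l$, then $\beta(y)=\beta(y')\Delta^{2l}$,
where $y'$ is the family $y_i'=x^{-l}(y_i-y_1)$.
\end{lemma}

\begin{proof}
(a) Choose a representative in each part.
For small $|x|$, each part stays in a disc around its representative,
of radius negligible compared with the distance to the other representatives.
So the motions inside the discs can be performed first, which gives the $\beta_B$,
and the translations of the discs afterwards.
The latter give the braid of the representatives with each strand replaced by parallel strands.
For two representatives, the derivative of $\arg(y_i-y_j)$ with respect to $\arg x$ tends to $o_{ij}$ as $|x|\to0$.
Hence their strands cross only positively, and at most $\lceil2o_{ij}\rceil$ times.
The last assertion is the case of singletons.

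(b) A common translation does not change the braid,
and multiplication by $x^l$ rotates the plane through $l$ full turns.
\end{proof}

Now choose coordinates in which $x=0$ is not tangent to $C$.
Let $y_1,\dots,y_m$ be the roots of the Weierstrass polynomial of $C$, so that all $o_{ij}\geq1$.
After a rotation of the $y$-axis they form a family.
The closure of its braid $\beta$ is the link of $C$.
The length of $\beta$ is the order of the discriminant, namely
$\ell=\mu+m-1=2\delta+m-b$, where $\mu$ is the Milnor number.

Normalize the HOMFLY polynomial by $v^{-1}P(L_+)-vP(L_-)=zP(L_0)$ and $P({\rm unknot})=(v^{-1}-v)/z$,
with $z=q^{-1/2}-q^{1/2}$. Maulik's theorem \cite{Mau,OS} says in particular that
the coefficient of $v^{\mu-1}$ in the HOMFLY polynomial of the link of $C$ is $q^{(1-\mu)/2}Z(q)$.
For any positive braid $\gamma$ of length $\ell$ on $m$ strands,
the coefficient of $v^{\ell-m}$ for its closure equals $z^{-m}q^{-\ell/2}\tau(S_\gamma)$.
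Indeed, both satisfy $F(\gamma\sigma_i^2)=zF(\gamma\sigma_i)+F(\gamma)$,
and both equal $z^{\ell-m}$ when the letters are distinct. So we have
\begin{equation}\label{eqn:Z}
Z(q)=\frac{\tau(S_\beta)}{(1-q)^m}=\frac1{(q)_m}\sum_{|\lambda|=m}f_\lambda(q)\chi_\lambda(S_\beta).
\end{equation}

Let $N$ be a common denominator of the Puiseux exponents.
Then $\beta^N$ is the braid of the power series $y_i(x^N)$, whose orders of contact are integers at least $N$.
Apply Lemma \ref{lem:Cable}(b) with the least order of contact,
then (a) with the clusters of positive contact, and repeat inside each cluster.
This writes $\beta^N$ as $\Delta^{2N}$ times nonnegative powers of full twists on nested or disjoint intervals.
These commute, and their eigenvalues are nonnegative powers of $q$.
Hence each eigenvalue of $S_\beta$ in the representation $\lambda$ is a root of unity times $q^\alpha$,
with $\alpha\geq g(\lambda)$ rational.
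The trace lies in $\bC(q)$, so the fractional powers cancel in it.
We have obtained:

\begin{proposition}\label{prop:Char}
In {\rm(\ref{eqn:Z})}, $\chi_{(m)}(S_\beta)=1$, and each $\chi_\lambda(S_\beta)$ is a polynomial divisible by $q^{g(\lambda)}$.
The absolute values of its coefficients sum to at most $f_\lambda$.
\end{proposition}

Together with (\ref{eqn:Tail}) and Lemma \ref{lem:Skein}, this gives
\begin{equation}\label{eqn:Zbounds}
|(q)_mZ(q)-1|\le\exp\Big(\frac{m|q|^{m/2}}{1-|q|}\Big)-1,\qquad
|Z(q)|\le(1-|q|)^{-m},\qquad Z(|q|)\geq1 .
\end{equation}
By the first inequality, $Z$ is bounded on each disc $|q|\le\rho<1$, uniformly over all singularities.

\section{Unimodality}

In this section we determine the sign of $n_{h+1}-n_h$ for all $h$ with at most one exception.
We may assume $m\geq2$. For $0\le h<\delta$ put
\[
k=\delta-h,\qquad A=2h+3-b,\qquad s=m-2,\qquad \rho=0.55 .
\]

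\subsection{The initial range}

By (\ref{eqn:Def}), (\ref{eqn:Paths}) and (\ref{eqn:Z}), $n_h=R_{2h+m-b}$.
So (\ref{eqn:Rineq}) becomes
\[
k\,n_h\le(A+s+1)\,n_{h+1},
\]
and $n_h\le n_{h+1}$ whenever $k>A+s$. This condition defines an initial segment of the indices.
It remains to treat $k\le A+s$.
In that range $m(m-1)\le2\delta=2k+A+b-3\le3A+3m-7$. So from now on we assume
\begin{equation}\label{eqn:Range}
1\le k\le A+s,\qquad s^2\le3A-3 .
\end{equation}

\subsection{A uniform bound for the numerator}

Put $W(q)=(1-q)(1-q^2)Z(q)=\sum W_nq^n$. Then (\ref{eqn:Coef}) reads
\begin{equation}\label{eqn:CoefW}
n_h=[q^k]\,W(q)(1-q)^{-A}.
\end{equation}

\begin{lemma}\label{lem:W}
One has $W_0=1$, $W_1=W_2=0$, $W_3\in\{0,1\}$, and $\sum_{n\geq4}|W_n|\rho^n<0.8$.
\end{lemma}

\begin{proof}
For $m=2$ we have $W=1+q(-q)^\ell$ with $\ell\geq2$, and the claim is clear.
Let $m\geq3$. By (\ref{eqn:Z}), $W=(1+E(q))/\prod_{i=3}^m(1-q^i)$, where $E$ is the sum over $\lambda\neq(m)$.
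We have $g((m-1,1))=m$, and we use the first bound in (\ref{eqn:g}) for $j\geq2$.
Then Proposition \ref{prop:Char} shows that $E=O(q^{m+1})$, so $W=1+q^3+O(q^4)$.
With (\ref{eqn:Row}) it also gives
\[
\sum_n|W_n|\rho^n\le\frac{1+E_m}{\prod_{i=3}^m(1-\rho^i)},\qquad
E_m=\frac{(m-1)\rho^{m+1}}{1-\rho}+\sum_{j\geq2}\binom{m-1}jt^j,\quad t=\frac{\rho^{m/2+2}}{1-\rho}.
\]
The numerical values are as follows:
\[
\begin{array}{c|ccccc}
m&3&4&5&6&\geq7\\ \hline
E_m\le&0.482&0.468&0.397&0.310&0.261\\
\prod_{i=3}^m(1-\rho^i)\geq&0.833&0.757&0.719&0.699&0.664
\end{array}
\]
For the last column, note that $(m-1)\rho^{m/2}$ decreases for $m\geq7$.
So the first term of $E_m$ is below $0.112$, and $(m-1)t<1/2$, which bounds the sum by $e^{1/2}-3/2<0.149$.
The product is at least $(1-\rho^3)(1-\rho^4/(1-\rho))$.
In every column the quotient is less than $1.95$, and $1.95-1-\rho^3<0.8$.
\end{proof}

\subsection{The difference of consecutive invariants}

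Let $\xi=\xi(A)=\frac12(\sqrt{5A^2+4A}-A)$ be the positive root of $\xi(\xi+A)=A(A+1)$.
By (\ref{eqn:CoefW}),
\begin{equation}\label{eqn:Diff}
n_{h+1}-n_h=\sum_{n=0}^kW_n\,D(k-n),
\end{equation}
where
\[
D(j)=\binom{j+A}{A+1}-\binom{j+A-1}{A-1}=\binom{j+A-1}{A-1}\frac{(j-\xi)(j+\xi+A)}{A(A+1)} .
\]
The term $n=0$ has the sign of $\nu:=k-\xi$. We have
\begin{equation}\label{eqn:xi}
A/\phi\le\xi\le A/\phi+1/\sqrt5,\qquad \xi'(A)\geq1/\phi .
\end{equation}
When $h$ increases by $1$, $k$ decreases by $1$ and $A$ increases by $2$,
so $\nu$ decreases by at least $1+2/\phi=\sqrt5$.
Therefore at most one index satisfies $-1<\nu<\sqrt5-1$.
We will show that outside this interval $n_{h+1}-n_h$ has the sign of $\nu$.
If $A=1$, then (\ref{eqn:Range}) forces $k=1$ and $\nu=0$. So we may assume $A\geq2$.

The function $\log\frac j{j+A-1}$ is concave for $j>0$. Its tangent line at $j=(A-1)/\phi$ gives
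\[
\frac j{j+A-1}\le\phi^{-2}\exp\frac{j-(A-1)/\phi}{A-1}.
\]
Multiply these inequalities over $k-n<j\le k$, and use (\ref{eqn:xi}) and $\frac1\phi+\frac1{\sqrt5}+\frac12<1.57$.
For $1\le n\le k$ we get
\begin{equation}\label{eqn:Ratio}
\Big|\frac{D(k-n)}{D(k)}\Big|\le\Big|1-\frac n\nu\Big|\prod_{j=k-n+1}^k\frac j{j+A-1}
\le\Big|1-\frac n\nu\Big|\,\phi^{-2n}\exp\frac{n(\nu+1.57-n/2)}{A-1}.
\end{equation}

\subsection{The case $\nu\le-1$}

Here $D(0),\dots,D(k)$ are all negative. For $4\le n\le k$, (\ref{eqn:Ratio}) gives
\[
D(k-n)/D(k)\le(n+1)\phi^{-2n}\le1.17\,\rho^n .
\]
Since $W_3\geq0$, Lemma \ref{lem:W} and (\ref{eqn:Diff}) give
$(n_{h+1}-n_h)/D(k)\geq1-1.17\cdot0.8>0$. Hence $n_{h+1}<n_h$.

\subsection{The case $\nu\geq\sqrt5-1$}

If $A=2$, then (\ref{eqn:Range}) forces $k=3$, and $n_{h+1}-n_h=6-W_3>0$.
For $A\geq3$ we claim that
\begin{equation}\label{eqn:Claim}
|D(k-n)|\le\rho^nD(k),\qquad 0\le n\le k .
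\end{equation}
Given this, $(n_{h+1}-n_h)/D(k)\geq1-\rho^3-0.8>0$, and so $n_{h+1}>n_h$.

We fix $A$ and argue by induction on $k$, starting from $k_0=\lceil\xi+\sqrt5-1\rceil$.
For $k=k_0$ and $A\le7$ the claim can be read from the following table:
\[
\begin{array}{c|l}
A&D(0),\dots,D(k_0)\\ \hline
3&-1,\ -2,\ -1,\ 5,\ 20\\
4&-1,\ -3,\ -4,\ 1,\ 21,\ 70\\
5&-1,\ -4,\ -8,\ -7,\ 14,\ 84\\
6&-1,\ -5,\ -13,\ -20,\ -6,\ 78,\ 330\\
7&-1,\ -6,\ -19,\ -39,\ -45,\ 33,\ 363
\end{array}
\]
Let $k=k_0$ and $A\geq8$, so that $\sqrt5-1\le\nu<\sqrt5$.
Since $\log(\rho\phi^2)>0.36$, by (\ref{eqn:Ratio}) it suffices to show that
\[
\psi_n(\nu):=\frac17\max\Big(0,\nu+1.57-\frac n2\Big)+\frac1n\log\Big|1-\frac n\nu\Big|\le0.36 .
\]
Bounding the two terms separately gives $\psi_1<0$ and $\psi_2<0.17$.
For $n=3,4,5$ the derivative of $\psi_n$ is at most $\frac17-\frac1{\nu(n-\nu)}\le\frac17-\frac4{25}<0$,
and the values at $\sqrt5-1$ are less than $0.31$, $0.32$ and $0.27$.
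For $n\geq6$ we use $\log(t-1)\le0.28\,t$ for $t>1$, and get $\psi_n<0.116+0.28/\nu<0.35$.

For the inductive step we need $D(j-1)\le\rho D(j)$ for $k_0<j\le A+s$. The quotient
\[
\frac{D(j-1)}{D(j)}=\frac j{j+A-1}\cdot\frac{j-1-\xi}{j-\xi}\cdot\frac{j-1+\xi+A}{j+\xi+A}
\]
increases with $j$, so we may take $j=A+s$. There it equals
\[
\frac{A+s}{2A+s-1}\Big(1-\frac{3A+2s-1}{A^2+3As+s^2-A}\Big)
\le\frac1{2A+s-1}\Big(A+s-\frac{3A+2s-1}{A+2s-1}\Big),
\]
because $0<A^2+3As+s^2-A\le(A+s)(A+2s-1)$. The right-hand side is at most $11/20$ exactly when
\[
-2A^2-47A+18s^2+9+s(5A-27)\le0 .
\]
By (\ref{eqn:Range}), the expression on the left is at most $-2A^2+7A-45+s(5A-27)$.
This is negative for $A\le5$. For $A\geq6$ we use $s\le s^2/12+3\le(A+11)/4$,
and obtain the upper bound $-\frac34A^2+14A-\frac{477}4$, which is always negative.
This proves (\ref{eqn:Claim}).

The sequence $n_h$ therefore first increases weakly and then decreases,
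whatever happens at the one undecided index.
To locate the peak, note that $k-A/\phi=\sqrt5\,(h^*-h)-3/\phi$.
If $h\le h^*-2$, then either $k>A+s$, or $\nu>\sqrt5-1$ by (\ref{eqn:xi}).
If $h^*\le h<\delta$, then $k<A$ and $\nu<-1$. We have arrived at our main result:

\begin{theorem}\label{thm:Unimodal}
For every reduced plane curve singularity, the sequence $n_0,\dots,n_\delta$ is unimodal.
Its maximum is attained at an index $h$ with $h^*-2<h<h^*+1$.
\end{theorem}

\section{Log-Concavity in High Genus}

When $h$ is small compared with $\delta$, the saddle point of (\ref{eqn:Coef}) is close to $q=1$.
In this section we first bound the variation of $Z$ there, and then evaluate the contour integral.

Let $\eps>0$ be smaller than a suitable absolute constant, and put
\[
r=1-\eps,\qquad\Lambda=\log(1/\eps),\qquad K=20\Lambda/\eps,\qquad M=\Lambda^3/\eps,
\]
\[
\cR=\{re^{\sigma+i\theta}:\ |\sigma|\le\eps/M,\ |\theta|\le\eps/\sqrt M\}.
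\]
All implied constants are absolute. In \S\ref{sec:Large}--\S\ref{sec:Small}, $o(1)$ refers to $\eps\to0$.
Our first aim is to show that every singularity satisfies
\begin{equation}\label{eqn:Regular}
|Z(q)|\le e^MZ(r)\quad(|q|=r),\qquad\qquad |Z(q)|=O(Z(r))\quad(q\in\cR).
\end{equation}

\subsection{The case of large multiplicity}\label{sec:Large}

Let $m\geq K$. Then $me^{-\eps m/4}\le K\eps^5$.
By (\ref{eqn:Zbounds}), $Z(q)=(1+o(1))/(q)_m$ on the disc $|q|\le e^{-\eps/2}$, which contains $\cR$.
Now $|(q)_m|\geq(|q|)_m$, and the derivative of $\log(|q|)_m$ with respect to $\log|q|$ is $O(\eps^{-2})$ on this disc.
Since $\eps/M\le\eps^2$, both parts of (\ref{eqn:Regular}) follow.

\subsection{Mixing by full twists}

Let $q\in\cR$ and $d<K$. We use the submultiplicative norm $\|X\|=\max_v\sum_w|X(v,w)|$.
If $X$ acts on an interval of strands, its matrix in the larger algebra is a direct sum of copies of its own matrix,
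so the norm is unchanged. From $|1-q|^2\le(1-|q|)^2+\theta^2$ we get
\begin{equation}\label{eqn:Step}
|1-q|=\eps\,(1+O(1/M)),\qquad \|S_i\|=|q|+|1-q|\le1+\eps/M .
\end{equation}
Define
\[
\pi_q(w)=q^{|w|}\frac{(1-q)^d}{(q)_d}=\frac{q^{|w|}}{\prod_{j=1}^d(1+q+\dots+q^{j-1})}.
\]
Then $\pi_r$ is a probability distribution on the permutations of $d$ letters.
Comparing $q$ with $|q|$ in the first expression, and $|q|$ with $r$ in the second, gives
\begin{equation}\label{eqn:pi}
|\pi_q(w)|\le\pi_r(w)\exp O(d/M+d^2\eps/M).
\end{equation}
Note that $K/M+K^2\eps/M=o(1)$.

Put $l_d=\lceil K/d\rceil+1\le3K/d$. By (\ref{eqn:Entry}) and (\ref{eqn:Weights}),
\[
S_\Delta^{2l_d}(v,w)=\pi_q(w)\sum_\lambda f_\lambda(q)\,q^{(l_d-1)g(\lambda)}\,
\chi_\lambda(T_vS_\Delta\cdot S_\Delta T_{w^{-1}}).
\]
Every positive permutation braid divides the half twist $\Delta$ on both sides.
So the argument of $\chi_\lambda$ comes from a positive braid of length at most $d^2$.
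By (\ref{eqn:Step}) its norm is at most $2$, and hence its character has modulus at most $2f_\lambda$.
Since $|q|^{K/2}\le\eps^5$, the estimate (\ref{eqn:Tail}) gives
\begin{equation}\label{eqn:Mix}
\big|S_\Delta^{2l_d}(v,w)/\pi_q(w)-1\big|\le\eps^2 .
\end{equation}

Consider any family with fewer than $K$ members.
Call a cluster $B$ \emph{saturated} if $o_{ij}\geq l_{|B|}$ for all $i,j\in B$.
Singletons are saturated, so the maximal saturated clusters form a partition.
We apply Lemma \ref{lem:Cable}(a) to it.
If $i$ and $j$ are in different parts, the cluster $B'=\{j':o_{ij'}\geq o_{ij}\}$ is not saturated,
and its least order of contact is $o_{ij}$. Hence $\lceil2o_{ij}\rceil\le6K/|B'|$.
Fix $i$ and list the other indices by decreasing $o_{ij}$. The $t$-th of them has $|B'|\geq t+1$.
So the length $\ell_0$ of $\beta_0$ satisfies
\begin{equation}\label{eqn:l0}
\ell_0\le3K^2\log K\le C_0M/\eps
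\end{equation}
for an absolute constant $C_0$. Put $C_1=2e^{C_0}$.

\begin{lemma}\label{lem:Block}
For every family $y$ with fewer than $K$ members and every $q\in\cR$, one has $\|S_{\beta(y)}\|\le C_1$.
For each maximal saturated cluster $B$,
\begin{equation}\label{eqn:Block}
\big|S_{\beta_B}(v,w)/\pi_q(w)-1\big|\le C_1\eps^2,
\end{equation}
where the entries and $\pi_q$ refer to $H_{|B|}$.
\end{lemma}

\begin{proof}
We use induction on the length of $\beta(y)$. For a singleton, (\ref{eqn:Block}) is trivial.
If $|B|=d\geq2$, Lemma \ref{lem:Cable}(b) gives $\beta_B=\gamma\Delta^{2l_d}$,
where $\gamma$ is the braid of a family and is shorter than $\beta(y)$.
The rows of $S_\gamma$ sum to $1$, and $\|S_\gamma\|\le C_1$ by induction.
So (\ref{eqn:Block}) follows from (\ref{eqn:Mix}).
By (\ref{eqn:Block}) and (\ref{eqn:pi}), $\prod_B\|S_{\beta_B}\|\le(1+o(1))(1+C_1\eps^2)^K\le2$.
By (\ref{eqn:Step}) and (\ref{eqn:l0}), $\|S_{\beta_0}\|\le e^{C_0}$.
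\end{proof}

\subsection{The case of small multiplicity}\label{sec:Small}

Let $m<K$. The first part of (\ref{eqn:Regular}) follows from (\ref{eqn:Zbounds}), since $\eps^{-m}\le e^M$.
For the second, use the above decomposition of the braid $\beta$ of the singularity.
Expand $\tau(S_\beta)$ as a sum over the permutation reached after the blocks $\beta_B$,
and over the trajectories along $\beta_0$.
We compare each term at $q\in\cR$ with the same term at $r$.

By (\ref{eqn:Block}) and (\ref{eqn:pi}), the factor coming from the blocks grows in modulus by at most $1+o(1)$.
The factors $q$ grow by at most $e^{\ell_0\eps/M}\le e^{C_0}$ in total.
Each pause grows by at most $e^{C_2/M}$, with $C_2$ absolute. Hence
\[
|\tau(S_\beta)|\le2e^{C_0}\,p\;\bE\big[e^{C_2c/M}\,\big|\,\text{return}\big].
\]
Here the expectation refers to the Markov chain with parameter $r$,
$p$ is its probability of ending at $\id$, and $c$ is the number of pauses along $\beta_0$.

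Given the past, each step is a pause with probability at most $\eps$.
So $\bE[e^c]\le(1+2\eps)^{\ell_0}\le e^{2C_0M}$.
By Lemma \ref{lem:Skein}, $p\geq\eps^m\geq e^{-M}$. Jensen's inequality now gives
\[
\bE\big[e^{C_2c/M}\,\big|\,\text{return}\big]\le\big(\bE[e^c]/p\big)^{C_2/M}=O(1).
\]
Finally $|1-q|^{-m}=O(\eps^{-m})$ by (\ref{eqn:Step}), and $Z(r)=p\,\eps^{-m}$.
Combining the two cases, we get:

\begin{proposition}\label{prop:Regular}
For all sufficiently small $\eps$, the estimates {\rm(\ref{eqn:Regular})} hold uniformly
over all reduced plane curve singularities.
\end{proposition}

\subsection{The contour integral}

Take any sequence of singularities and indices $0<h<\delta$ such that
\begin{equation}\label{eqn:Seq}
h\big/\big(\delta^{2/3}(\log\delta)^2\big)\longrightarrow\infty .
\end{equation}
We will show that $n_h^2>n_{h-1}n_{h+1}$ holds for some member of the sequence.
In doing so we may pass to subsequences. Put
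\[
k=\delta-h,\qquad a=2h+1-b,\qquad Y(q)=(1+q)Z(q).
\]
Then $\delta\to\infty$, and $a\sim2h$ because $b=O(\sqrt\delta)$.

Suppose first that $k$ is constant.
Each Taylor coefficient of $Y$ is uniformly bounded, and $Y(0)=1$.
So (\ref{eqn:Coef}) gives $n_{\delta-j}\sim(2\delta)^j/j!$ for fixed $j$,
and $n_h^2/(n_{h-1}n_{h+1})\to1+1/k$.

Now let $k\to\infty$. We integrate over the circle
\[
q=re^{i\theta},\qquad r=1-\eps=\frac k{k+a},\qquad \theta=\frac{\eps t}{\sqrt V}\in[-\pi,\pi],\qquad V=ar .
\]
Here $V\geq\min(a,k)/2\to\infty$. With $u(q)=q/(1-q)^2$, define
\[
\Psi=e^{-ik\theta}\Big(\frac{1-r}{1-q}\Big)^a,\qquad G=\frac{Y(q)}{Y(r)},\qquad
U=\frac{u(q)}{u(r)}=1+\eta X,\qquad \eta=\frac{1+r}{\sqrt V},
\]
and write $\av\varphi=(2\pi)^{-1/2}\int\varphi\,G\,\Psi\,dt$.
By (\ref{eqn:Coef}), the numbers $n_{h+j}$ for $j=0,\pm1$ equal $u(r)^j\av{U^j}$, up to a common positive factor.
Since $U^{-1}=1-\eta X+\eta^2X^2/U$, we have
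\begin{equation}\label{eqn:Turan}
\av U\av{U^{-1}}-\av1^2=\eta^2\big(\av U\av{X^2/U}-\av X^2\big).
\end{equation}
By Taylor's formula, $\Psi\to e^{-t^2/2}$, $X\to it$ and $U\to1$ for fixed $t$. Moreover
\[
|X|\le|t|,\qquad|U|=\Omega^{-1},\qquad|\Psi|=\Omega^{-a/2},\qquad
\Omega:=\frac{|1-q|^2}{\eps^2}\geq1+\frac{4r\theta^2}{\pi^2\eps^2}=1+\frac{4t^2}{\pi^2a}.
\]

We claim that $G\to1$ for fixed $t$, and that $|G|\,\Omega^{-a/4}$ is uniformly bounded.
If $\eps$ stays away from $0$, this follows from $Y(r)\geq1$ and the uniform bound for $Z$ on a slightly larger disc.
Suppose that $\eps\to0$. Since $\eps\geq h/(2\delta)$, we have $M=O(\delta(\log\delta)^3/h)$,
and (\ref{eqn:Seq}) gives
\[
a/M^2\longrightarrow\infty .
\]
By Proposition \ref{prop:Regular}, $G$ is bounded on $\cR$.
The Schwarz lemma then gives $G-1=O(|\theta|M/\eps)=O(|t|M/\sqrt V)\to0$.
On the rest of the circle $\Omega\geq1+1/(3M)$, so that $|G|\le2e^M\le\Omega^{a/4}$. This proves the claim.

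All the integrands on the right of (\ref{eqn:Turan}) are thus $O((1+t^2)\Omega^{1-a/4})$,
which is $O((1+t^2)^{-1})$ by Bernoulli's inequality.
By dominated convergence, $\av U\to1$, $\av X\to0$ and $\av{X^2/U}\to-1$.
So (\ref{eqn:Turan}) is eventually negative.
Since the sequence was arbitrary, we conclude:

\begin{theorem}\label{thm:LC}
There is an absolute constant $C_*$ such that every reduced plane curve singularity with $\delta\geq2$ satisfies
\[
n_h^2>n_{h-1}n_{h+1}\qquad\text{whenever}\quad C_*\,\delta^{2/3}(\log\delta)^2\le h<\delta .
\]
\end{theorem}

\section{Optimality of the Exponent}

In this section we study the singularities
\begin{equation}\label{eqn:Example}
(y^2-x^{2L+2})\prod_{j=1}^{m-2}(y-jx)=0,\qquad L=m^3,
\end{equation}
as $m\to\infty$. They have $b=m$, $\delta=L+\binom m2$ and $\beta=\sigma_1^{2L}\Delta^2$.
In the sum (\ref{eqn:Z}), partitions with one long row compete with partitions of large dimension.
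A related competition for the Plancherel-Hurwitz measure was studied by Chapuy, Louf and Walsh \cite{CLW}.

\subsection{A positive expansion}

Let $f_\lambda^+$ be the multiplicity of the eigenvalue $1$ of $S_1$ in the representation $\lambda$.
By Frobenius' formula for the character of a transposition,
$f_\lambda^+=f_\lambda\big(1-\frac{g(\lambda)}{m(m-1)}\big)$.
The eigenvalue $-q$ contributes only multiples of $q^{2L}$, which do not affect (\ref{eqn:Coef}). Define
\[
\sum_nY_nq^n=\frac{1+q}{(q)_m}\sum_\lambda f_\lambda^+f_\lambda(q)q^{g(\lambda)} .
\]
Then $Y_n\geq0$ and $Y_0=1$, and for $2h\geq m$ we have
\[
n_h=\sum_{n\le\delta-h}Y_nB_h(n),\qquad B_h(n)=\binom{\delta+h-m-n}{2h-m}.
\]

The number of partitions of $n$ is at most $e^{3\sqrt n}$.
So $Y_n\le2e^{3\sqrt n}\sum_{g(\lambda)\le n}f_\lambda^2$.
If $\lambda_1=m-j$ and $g(\lambda)\le n\le m^2/10$, then (\ref{eqn:g}) gives successively
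$j\le m/5$, $j\le m/8$ and $j\le8n/(7m)$.
Also $\sum_{\lambda_1=m-j}f_\lambda^2\le4^mm^j$. Hence
\begin{equation}\label{eqn:Yup}
Y_n\le2e^{3\sqrt n}m^m\quad(n\geq0),\qquad Y_n\le e^{O(m)}m^{8n/(7m)}\quad(n\le m^2/10).
\end{equation}
Some $\lambda$ has $f_\lambda^2\geq e^{-3\sqrt m}m!$. After transposing we may assume $g(\lambda)\le\binom m2$.
Then $f_\lambda^+\geq f_\lambda/2$, and at least half of the sum of the coefficients of $f_\lambda(q)$
comes from degrees at most $m^2/4$. Hence
\begin{equation}\label{eqn:Ylow}
Y_{n_*}\geq e^{-O(m)}m^m\qquad\text{for some }n_*\le3m^2/4 .
\end{equation}

\subsection{Coexistence of the two contributions}

Write $h=\frac t2m^2\log m$, and consider the integers $h$ with $\frac54\le t\le20$. From
\[
\frac{B_h(n+1)}{B_h(n)}=1-\frac{2h-m}{\delta+h-m-n}
\]
we get $B_h(n)/B_h(0)\le m^{-(t+o(1))n/m}$, with equality for $n\le m^2$.
Let $P_h(n)=Y_nB_h(n)/n_h$. This is a probability distribution, and $P_h(n)\le Y_nB_h(n)/B_h(0)$.
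Since $\frac87<\frac54$, the bounds (\ref{eqn:Yup}) give, uniformly in $h$,
\begin{equation}\label{eqn:Gap}
P_h\big(m^2/20\le n\le m^2/10\big)=o(1),\qquad P_h(n>m^2)\le m^{-m/10}.
\end{equation}

Put $p_h=P_h(n<m^2/20)$.
For the smallest $h$, (\ref{eqn:Ylow}) gives $n_h/B_h(0)\geq m^{(1/16-o(1))m}$,
while the terms with $n<m^2/20$ contribute only $e^{O(m)}$. So $p_h=o(1)$.
For the largest $h$, the first bound in (\ref{eqn:Yup}) shows that the terms with $n>m^2/10$ are negligible.
So $p_h=1-o(1)$. Now let $\kappa_\pm(n)=B_{h\pm1}(n)/B_h(n)$. We have
\[
\kappa_+(n)=\frac{(\delta+h+1-m-n)(\delta-h-n)}{(2h-m+1)(2h-m+2)} .
\]
This decreases with $n$, and equals $\kappa_+(0)(1-O(1/m))$ for $n\le m^2$.
Therefore $p_{h+1}-p_h=o(1)$, and we can choose $h$ with $p_h=\frac12+o(1)$.

For this $h$, let $\bE$ denote expectation under $P_h$ conditioned on $n\le m^2$.
In that range $\kappa_+\kappa_-=1-O(1/h)$. So (\ref{eqn:Gap}) gives
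\[
\frac{n_{h-1}n_{h+1}}{n_h^2}\geq\big(1-O(1/h)\big)\,\bE[\kappa_+]\,\bE[1/\kappa_+].
\]
For independent samples $n,n'$ one has
\[
\bE[\kappa_+]\,\bE[1/\kappa_+]=1+\frac12\,\bE\,\frac{(\kappa_+(n)-\kappa_+(n'))^2}{\kappa_+(n)\kappa_+(n')} .
\]
By (\ref{eqn:Gap}), the event that $n<m^2/20$ and $n'>m^2/10$ has probability $\frac14+o(1)$.
On this event $\kappa_+(n)/\kappa_+(n')\geq1+1/(20m)$.
So the last display is at least $1+c/m^2$ for an absolute constant $c>0$,
whereas $1/h=o(1/m^2)$. Finally $h\geq\frac58m^2\log m$ and $\delta\sim m^3$. This gives:

\begin{theorem}\label{thm:Sharp}
For all large $m$, the singularity {\rm(\ref{eqn:Example})} satisfies $n_h^2<n_{h-1}n_{h+1}$
at some index $h\geq\frac15\delta^{2/3}\log\delta$.
Hence the exponent $2/3$ in Theorem \ref{thm:LC} cannot be lowered.
\end{theorem}

The best power of the logarithm lies between $1$ and $2$. We have not determined it.

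\end{document}
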